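\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\D}{\mathcal D_n}
\newcommand{\hA}{\hat A_n}
\newcommand{\hS}{\hat S_n}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{conjecture}{Conjecture}
\numberwithin{equation}{section}

\title{\bf Groups whose character degrees all occur in the symmetric and alternating groups or their double covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For large $n$, we determine all nonsolvable finite groups in which every irreducible dimension is the dimension of an irreducible projective representation of $S_n$ or $A_n$. They are central extensions of $A_n$ or $S_n$, and exactly four sets of dimensions arise. Thus a single inclusion suffices in Huppert's conjecture for large alternating groups, once solvable groups are excluded. We deduce the conjecture of Hung, Majozi, Tong-Viet and Wakefield for the double covers of large alternating groups.
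\end{abstract}

\section{Introduction and statement of results}

How much of a finite group $G$ can be recovered from the set $\cd(G)$ of its irreducible character degrees? Huppert \cite{Huppert} conjectured that if $H$ is nonabelian simple and $\cd(G)=\cd(H)$, then $G$ is the direct product of $H$ and an abelian group. Bessenrodt, Tong-Viet and Zhang \cite{BTZ} proved this for $H=A_n$. Their last step is Debaene's theorem \cite{Debaene} that neither of $\cd(A_n)$ and $\cd(S_n)$ contains the other. The conjecture also holds for sporadic and exceptional groups, see \cite{TVexc}, but Wang and Zheng \cite{WZ} have shown that it fails for $\mathrm{PSL}_4(5)$.

Hung, Majozi, Tong-Viet and Wakefield \cite{HMTW} proposed a version for covering groups.

\begin{conjecture}
Let $H$ be quasisimple, and suppose that $H/Z(H)$ has cyclic Schur multiplier. If $\cd(G)=\cd(H)$, then $G$ is a central product of $H$ and an abelian group.
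\end{conjecture}

They confirmed it for the special linear groups of dimensions $2$ and $3$. For the double covers $\hA$ and $\hS$ of $A_n$ and $S_n$, the best earlier result known to us requires the \emph{multiset} of degrees \cite{BNOT}; see also the survey \cite{Vasilev}.

We prove the conjecture for $\hA$ when $n$ is large. It follows from a classification in which the degrees of $G$ are only required to lie in the set
\[\D=\cd(\hA)\cup\cd(\hS)\]
of all degrees of irreducible projective representations of $A_n$ and $S_n$. The two double covers of $S_n$ have the same degrees, so either may be used.

\begin{thm}\label{main}
There is an $n_0$ such that for all $n\geq n_0$ and all finite groups $G$ with $\cd(G)\subseteq\D$, the following are equivalent.
\begin{enumerate}
\item[(i)] $G$ is not solvable.
\item[(ii)] $G'$ is isomorphic to $A_n$ or $\hA$, and $G/Z(G)$ is isomorphic to $A_n$ or $S_n$.
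\item[(iii)] $\cd(G)$ is one of $\cd(A_n)$, $\cd(S_n)$, $\cd(\hA)$, $\cd(\hS)$.
\item[(iv)] $\cd(G)$ contains the six smallest elements of $\D\setminus\{1\}$.
\end{enumerate}
The four sets in (iii) are distinct, and they correspond to the four possibilities in (ii).
\end{thm}

\begin{cor}\label{covers}
Let $n\geq n_0$. Then $\cd(G)=\cd(\hA)$ if and only if $G$ is a central product of $\hA$ and an abelian group. Also, $\cd(G)=\cd(\hS)$ if and only if $G'\cong\hA$ and $G/Z(G)\cong S_n$.
\end{cor}

\begin{cor}\label{minimal}
Let $n\geq n_0$ and let $G$ be nonsolvable. If $\cd(G)\subseteq\cd(A_n)$, then $G\cong A_n\times Z(G)$. If $\cd(G)\subseteq\cd(S_n)$, then $G'\cong A_n$ and $G/Z(G)\cong S_n$. In particular, $\cd(A_n)$ and $\cd(S_n)$ are minimal among the degree sets of nonsolvable groups.
\end{cor}

Solvable groups have to be excluded, since every set $\{1,d\}$ is the degree set of a Frobenius group. Minimality fails for other simple groups: for odd $q\geq7$, the set $\cd(\mathrm{PGL}_2(q))$ is a proper subset of $\cd(\mathrm{PSL}_2(q))$. We have not computed $n_0$, and we prove nothing about small $n$. The proof uses the classification of finite simple groups.

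The outline follows Huppert's method as developed in \cite{BTZ}, parts of which already use only one inclusion. The treatment of alternating chief factors and of Frobenius quotients is adapted from that paper. The spin degrees cause two further difficulties. They include a large power of $2$, which may be the Steinberg degree of a chief factor in characteristic $2$. Moreover, we cannot compare the largest spin degree closely with the largest ordinary one, so we need arguments that do not depend on the exact value of $\max\D$.

We fix some notation. For a partition $\lambda$ of $n$, let $\lambda^*$ be its conjugate, $\Pi(\lambda)$ its hook product, and $f^\lambda=n!/\Pi(\lambda)$. The degrees of $S_n$ are the numbers $f^\lambda$. Those of $A_n$ are the $f^\lambda$ with $\lambda\neq\lambda^*$ and the $f^\lambda/2$ with $\lambda=\lambda^*$. We call all of these \emph{ordinary}.

The faithful, or \emph{spin}, characters are labelled by the partitions $\lambda$ of $n$ into distinct parts. If $\lambda$ has $\ell$ parts and $g^\lambda$ standard shifted tableaux, the degrees are
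\begin{equation}\label{spin}
2^{\lfloor (n-\ell)/2\rfloor}g^\lambda\ \text{ for }\hS,\qquad 2^{\lfloor (n-\ell-1)/2\rfloor}g^\lambda\ \text{ for }\hA,
\end{equation}
see \cite{HH}. Here $g^{(n)}=1$ and $g^{(n-1,1)}=n-2$. The squares of the ordinary degrees of $S_n$ add up to $n!$, and so do the squares of the spin degrees of $\hS$, counted with multiplicity. Hence
\begin{equation}\label{basic}
D\mid n!\quad\text{and}\quad D^2\leq n!\qquad\text{for all }D\in\D.
\end{equation}
We write $m_p$ for the $p$-part of an integer $m$, and $k(X)$ for the class number of a group $X$. Recall that $k(A_n)=e^{O(\sqrt n)}$. For standard character theory we refer to \cite{Isaacs}. From now on $n$ is sufficiently large.

\section{Proofs for nonsolvable groups}

We begin with estimates for hook products. Bounds like (c) appear in \cite{GM}.

\begin{lem}\label{hooks}
Let $\lambda$ be a partition of $n$ with $\lambda_1\geq\lambda_1^*$, and suppose that $j=n-\lambda_1\geq1$.
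\begin{enumerate}
\item[(a)] If $j\leq n/2$, then $f^\lambda\geq\left(\frac{n-j}{j}\right)^j$.
\item[(b)] If $j\leq n/2$, then $(f^\lambda)_2\leq 4^jn$ and $(f^\lambda)_3\leq 3^jn$.
\item[(c)] If $j\geq n/5$, then $f^\lambda\geq 2^{0.7n}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mu$ be $\lambda$ with its first row removed. The hook lengths in the first row are distinct and include $1,\dots,\lambda_1-\lambda_2$. So the set $M$ of integers in $[1,n]$ which are not among them has $j$ elements, all greater than $n-2j$, and
\begin{equation}\label{firstrow}
f^\lambda=\frac{1}{\Pi(\mu)}\prod_{a\in M}a .
\end{equation}
As $\Pi(\mu)\leq j!$, we get $f^\lambda\geq\binom{n-j}{j}$, which gives (a). Also $f^\lambda$ divides $\binom{n}{2j}(2j)!$. A prime power dividing $\binom n{2j}$ is at most $n$, and (b) follows.

For (c), put $m=\lambda_1\leq 4n/5$. If $m\leq n/12$, then all hook lengths are at most $n/6$, so $f^\lambda\geq(6/e)^n\geq2^n$. Now let $m>n/12$. The product of the hook lengths in the first row is
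\[m!\prod_{i=1}^m\left(1+\frac{\lambda_i^*-1}{m-i+1}\right).\]
The factors with $i\leq m/2$ contribute at most $e^{2n/m}\leq e^{24}$. The others have $\lambda_i^*\leq24$, and contribute at most $\binom{n+24}{24}$. Therefore
\[f^\lambda\geq n^{-25}\binom nm f^\mu .\]
The binary entropy of $1/12$ exceeds $0.41$, and that of $1/5$ exceeds $0.72$. So $n^{-25}\binom nm$ is at least $2^{0.4n}$, and it is at least $2^{0.7n}$ if $m\geq n/5$. In particular $f^\lambda\geq2^{0.4n}$ whenever the rows and columns of $\lambda$ have length at most $4n/5$. If $n/12<m<n/5$, we apply this last bound to $\mu$, which has size $j\geq4n/5$ and rows and columns of length at most $j/4$. This gives $f^\lambda\geq2^{0.4n}\cdot2^{0.32n}$.
\end{proof}

\begin{lem}\label{spinlemma}
Every spin degree is at least $2^{n/3}$. A spin degree with label different from $(n)$ and $(n-1,1)$ is at least $2^{n/2}n^2/100$.
\end{lem}

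\begin{proof}
The first claim follows from \eqref{spin} and $\ell\leq\sqrt{2n}$. For the second, put $a=\lambda_1$ and $b=\lambda_2\geq2$. Then $\ell\leq b+1$, so the degree is at least $2^{(n-3)/2}\,2^{-b/2}g^\lambda$. Moreover
\[g^\lambda\geq g^{(a,b)}=\frac{a-b}{a+b}\binom{a+b}{b}.\]
If $b\geq\sqrt n/2$, then $2^{-b/2}g^\lambda\geq2^{b/2}/n\geq n^2$. Otherwise $a\geq n-b(b+1)/2\geq3n/4$, and $2^{-b/2}g^\lambda\geq\frac12\left(\frac n{2b}\right)^b\geq n^2/32$.
\end{proof}

Put
\[d_1=n-1,\qquad d_2=\frac{n(n-3)}2,\qquad d_3=\frac{(n-1)(n-2)}2,\]
\[d_4=\frac{n(n-1)(n-5)}6,\quad d_5=\frac{(n-1)(n-2)(n-3)}6,\quad d_6=\frac{n(n-2)(n-4)}3 .\]
These are the $f^\lambda$ with $1\leq n-\lambda_1\leq3$, and they are degrees of both $A_n$ and $S_n$. The next lemma contains everything we need about $\D$. For ordinary degrees, part (a) goes back to Rasala \cite{Rasala}.

\begin{lem}\label{degrees}
Let $D\in\D$ with $D>1$.
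\begin{enumerate}
\item[(a)] If $D<(n/6)^5$, then $D$ is one of $d_1,\dots,d_6$, or $D=(\kappa+o(1))n^4$ with $\kappa\in\{\frac1{24},\frac1{12},\frac18\}$. In particular $d_1^2$, $d_1d_2$ and $d_1d_3$ are not in $\D$.
\item[(b)] If $d_1<D\leq2^{n/4+2}$, then the odd part of $D$ is at least $n-3$.
\item[(c)] If $d_3<D\leq2^{n/30}$, then $D$ has a prime factor $p\geq5$.
\item[(d)] If $D\leq n^{3/2}2^{n/2}$ and $D_2\geq2^{0.45n}$, then every irreducible character of $\hS$ or $\hA$ of degree $D$ is a spin character with label $(n)$ or $(n-1,1)$.
\item[(e)] If $D$ is a prime power, then $D$ is $n-1$, $2^{\lfloor(n-2)/2\rfloor}$ or $2^{\lfloor(n-1)/2\rfloor}$.
\end{enumerate}
\end{lem}

\begin{proof}
In (a), (b) and (c), Lemmas \ref{hooks} and \ref{spinlemma} show that $D=f^\lambda$ with $j=n-\lambda_1<n/5$. In particular $D\geq4^j$. For fixed $c>0$ the function $j\log\frac{n-j}{cj}$ is concave in $j$, so on any interval its minimum is at an endpoint.

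For (a), Lemma \ref{hooks}(a) now excludes $5\leq j\leq n/5$. If $j=4$, then \eqref{firstrow} gives $D=(1+o(1))n^4/\Pi(\mu)$ with $\Pi(\mu)\in\{24,12,8\}$.

Part (b) is clear for $d_2$ and $d_3$. Otherwise $3\leq j\leq n/6$, and the odd part of $D$ is at least $n^{-1}\left(\frac{n-j}{4j}\right)^j\geq n$.

In (c) we have $3\leq j\leq n/40$, so $D/(D_2D_3)\geq n^{-2}\left(\frac{n-j}{12j}\right)^j>1$.

In (d), an ordinary degree would have $j<n/5$ by Lemma \ref{hooks}(c), and then $D_2\leq2^{0.4n}n$ by Lemma \ref{hooks}(b). The other spin labels are excluded by Lemma \ref{spinlemma}.

Part (e) is the classification of prime power degrees, due to Balog, Bessenrodt, Olsson and Ono \cite{BBOO} for ordinary characters and to Bessenrodt and Olsson \cite{BO} for spin characters.
\end{proof}

For the rest of this section, $G$ is nonsolvable and $\cd(G)\subseteq\D$. We use without comment that every degree of a normal subgroup divides a degree of the group. We also use the It\^o--Michler theorem: every prime dividing the order of a nonabelian simple group divides one of its degrees.

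\begin{prop}\label{chief}
Every nonabelian chief factor of $G$ is isomorphic to $A_n$.
\end{prop}

\begin{proof}
Passing to a quotient, we may assume that $T^k=T_1\times\dots\times T_k$ is a minimal normal subgroup of $G$, with $T$ nonabelian simple. Let $A=N_G(T_1)/C_G(T_1)$, an almost simple group with socle $T$. A faithful $\psi\in\Irr(A)$, viewed as a character of $N_G(T_1)$, lies over a character $\theta\times1\times\dots\times1$ of $T^k$ with $\theta\neq1$. The inertia group of this character is contained in $N_G(T_1)$, so $\psi$ induces irreducibly to $G$. Hence
\begin{equation}\label{kpsi}
k\psi(1)\in\D\qquad\text{for all faithful }\psi\in\Irr(A).
\end{equation}
If a prime $p$ divides $|T|$, then $p^k$ divides a degree of $G$, hence divides $n!$. Thus
\begin{equation}\label{kbound}
p\leq n\quad\text{and}\quad k\leq n/(p-1).
\end{equation}

\medskip\noindent\textbf{Case one: $T=A_m$ with $m\geq7$.}
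Taking $p>m/2$ in \eqref{kbound} gives $k(m-1)\leq3n$. So $k(m-1)=n-1$ by \eqref{kpsi}. If $k\geq2$, then $km(m-3)/2$ lies strictly between $d_1$ and $(n^2-1)/4<d_2$, against \eqref{kpsi}. Thus $k=1$ and $m=n$.

\medskip\noindent\textbf{Case two: $T$ is sporadic or the Tits group.}
All the numbers in \eqref{kpsi} are $O(n)$, so they equal $n-1$. Hence the faithful irreducible characters of $A$ have a common degree $t$, and $|A|\equiv|A:T|\pmod{t}$. A prime $p\geq5$ dividing $|T|$ divides $t$, so it divides $|A:T|\leq2$. This is absurd.

\medskip\noindent\textbf{Case three: $T$ is of Lie type in characteristic $p$.}
This includes $A_5$ and $A_6$. Put $P=|T|_p$. The Steinberg character extends to $\operatorname{Aut}(T)$ by \cite{Feit}, so $kP\in\D$. Its $k$-th outer tensor power extends to $G$ by \cite[Lemma 5]{BCLP}, so $P^k\in\D$.

We first show that $kP\neq n-1$. The order formulas give $|T|<P^3$ and $|\operatorname{Out}(T)|=O(P^{1/2})$. If $kP=n-1$, every number in \eqref{kpsi} is therefore $O(n^{7/4})$, and so equals $n-1$. Then all degrees of $T$ divide $P$, which contradicts the It\^o--Michler theorem.

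As $1<kP\leq P^k$, it follows that $P^k\neq n-1$. By Lemma \ref{degrees}(e), we have $p=2$ and $P^k=2^e$ with $(n-3)/2\leq e\leq(n-1)/2$. Suppose that $k\geq2$. Since $P\geq4$, we have $k\leq n/4$, and $kP=k2^{e/k}\leq2^{n/4+2}$. The odd part of $kP$ is at most $n/4$, against Lemma \ref{degrees}(b). So $k=1$ and $P=2^e$.

Let $T$ be defined over the field with $q=2^f$ elements, and let $r$ be the rank of the underlying algebraic group. If $r<30$, then $f\geq e/900$. By a theorem of Stewart \cite{Stewart}, the largest prime factor of $2^f-1$, divided by $f$, tends to infinity with $f$. So $q-1$, which divides $|T|$, has a prime factor larger than $n$. This contradicts \eqref{kbound}.

If $r\geq30$, then $T$ is classical, and by \cite[\S13.8]{Carter} it has a unipotent character of the following degree $u$. (Characters close to the Steinberg character are used for a similar purpose in \cite{TVclass}.)
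\[\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c}
T&P&u\\ \hline
\mathrm{PSL}^\epsilon_{r+1}(q)&q^{r(r+1)/2}&q^{r(r-1)/2}(q^r-\epsilon^r)/(q-\epsilon)\\
\mathrm{Sp}_{2r}(q)&q^{r^2}&q^{(r-1)^2}(q^r-1)(q^{r-1}+1)/(2(q-1))\\
\Omega^\epsilon_{2r}(q)&q^{r(r-1)}&q^{r^2-3r+3}(q^r-\epsilon)(q^{r-2}+\epsilon)/(q^2-1)
\end{array}\]
Here $\epsilon=\pm1$. In each line $u<P$, $u$ is not a power of $2$, and $u_2\geq\frac12P^{1-2/r}\geq2^{0.45n}$. In these ranks a unipotent character has at most two conjugates under $\operatorname{Aut}(T)$, and it extends to its inertia group \cite[Theorems 2.4 and 2.5]{Malle}. So $u$ or $2u$ lies in $\D$, and Lemma \ref{degrees}(d) applies to it. But the degrees with label $(n)$ are powers of $2$, and those with label $(n-1,1)$ exceed $2^{e+1}$. This contradiction completes the proof.
\end{proof}

We need two facts about subgroups $I$ of $A_n$. First, $k(I)\leq3^{(n-1)/2}$ by \cite{Maroti}. Second, put $s=\lfloor n/3\rfloor$. If $|A_n:I|<\binom ns$, then $I$ contains the pointwise stabilizer in $A_n$ of a set of fewer than $s$ points \cite[Theorem 5.2A]{DM}. The other case of that theorem for large $n$ has index $\frac12\binom n{n/2}$, which exceeds $\binom ns$.

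\begin{prop}\label{residual}
The last term $N$ of the derived series of $G$ is isomorphic to $A_n$ or $\hA$.
\end{prop}

\begin{proof}
Let $R$ be the solvable radical of $G$. By Proposition \ref{chief}, the socle of $G/R$ is a direct product of copies of $A_n$. Two copies would give a degree of at least $|A_n|/k(A_n)>\sqrt{n!}$. So $G/R$ is $A_n$ or $S_n$, and $N/M\cong A_n$ for $M=N\cap R$.

Let $U=[M,N]$. Then $Y=N/U$ is a perfect central extension of $A_n$, so it is $A_n$ or $\hA$. Suppose that $U\neq1$, and choose a chief factor $V=U/K$ of $N$. It is an elementary abelian $p$-group. It is not central in $N/K$: otherwise $M/K$ would lie in the second centre of the perfect group $N/K$, which equals its centre, and then $U\leq K$. Thus $Y$ acts irreducibly and nontrivially on $\Irr(V)$.

We claim that some $\nu\in\Irr(V)$ has a stabilizer $I\leq Y$ whose image $\bar I\leq A_n$ has index at least $\binom ns$. It suffices to arrange that $\bar I$ contains no pointwise stabilizer of fewer than $s$ points.

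If $Y=\hA$ and its central involution $z$ acts nontrivially, take any $\nu\neq1$. Then $z\notin I$. Both lifts of a double transposition have square $z$, so $\bar I$ contains no double transposition, as required.

Otherwise $A_n$ acts faithfully on $\Irr(V)$. If $p=2$, let $E$ be generated by $s$ disjoint $3$-cycles. If $p$ is odd, let $E$ be the even part of the group generated by $\lfloor n/2\rfloor$ disjoint transpositions. An abelian group acting faithfully and coprimely has a regular orbit, so we may choose $\nu$ with $\bar I\cap E=1$. The pointwise stabilizer of fewer than $s$ points meets $E$ nontrivially, and the claim follows.

The inertia group of $\nu$ in $N/K$ has at most $k(I)\leq2k(\bar I)$ irreducible characters over $\nu$, and the squares of their degrees add up to $|I|$. Inducing the largest one, we obtain $\chi\in\Irr(N)$ with
\[\chi(1)^2\geq|Y:I|^2\frac{|I|}{k(I)}\geq\frac{n!}{4}\binom ns3^{-n/2}>n!,\]
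since $\binom ns=(27/4)^{n/3+o(n)}$ and $(27/4)^{1/3}>\sqrt3$. This contradicts \eqref{basic}. Hence $U=1$.
\end{proof}

\begin{prop}\label{centre}
We have $G'=N$ and $C_G(N)=Z(G)$. In particular $G/Z(G)$ is isomorphic to $A_n$ or $S_n$.
\end{prop}

\begin{proof}
Put $C=C_G(N)$, $Z=Z(N)$ and $G_0=NC$. Then $G/C$ is $A_n$ or $S_n$, $|G:G_0|\leq2$, and $G_0/Z\cong A_n\times C/Z$.

Suppose that $G/N$ has an irreducible character $\gamma$ of degree $D>1$. Let $\beta$ be a constituent of its restriction to $G_0/N\cong C/Z$, so that $D\in\{\beta(1),2\beta(1)\}$. For every $\chi\in\Irr(A_n)$, the number $\chi(1)\beta(1)$ divides an element of $\D$. We make two choices of $\chi$.

For each prime $p\geq5$ there is a partition of $n$ with no hook length divisible by $p$, by Granville and Ono \cite{GO}. This gives a $\chi$ with $\chi(1)_p=(n!)_p$, so $p\nmid D$. Next we take $\chi$ with $\chi(1)^2\geq|A_n|/k(A_n)$. Then \eqref{basic} gives $D\leq e^{O(\sqrt n)}$. By Lemma \ref{degrees}(c), $D$ is one of $d_1,d_2,d_3$. Now $G/C$ has a character of degree $d_1$ which is irreducible on $N$, and its product with $\gamma$ is irreducible by Gallagher's theorem. So $d_1D\in\D$, against Lemma \ref{degrees}(a). Therefore $G'=N$, and $[C,G]\leq C\cap N=Z$.

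Suppose that $[C,G]\neq1$, so that $N=\hA$ and $[C,G]=Z$. Choose $\beta\in\Irr(C)$ nontrivial on $Z$. Since $|C'|\leq2$, the degree of $\beta$ is a power of $2$. Each spin character $\sigma$ of $N$ combines with $\beta$ to an irreducible character of the central product $G_0$. A character of $G$ over it has degree $c\,\sigma(1)$ with $c\in\{\beta(1),2\beta(1)\}$.

We have $c\geq2$. Indeed, if $C$ is nonabelian then $\beta(1)\geq2$. If $C$ is abelian then $\beta$ is linear and nontrivial on $[C,G]$, so it is not $G$-invariant.

Take $\sigma$ with label $(n)$, of degree $2^{\lfloor(n-2)/2\rfloor}$. Lemma \ref{degrees}(e) forces $n$ to be odd and $\beta(1)\leq2$. Now take $\sigma$ with label $(n-1,1)$, of degree $2^{(n-3)/2}(n-2)$. Then $c\in\{2,4\}$, and Lemma \ref{degrees}(d) applies to $c\,\sigma(1)$. This number is not a power of $2$. It also differs from $\sigma(1)$, which is the only degree with label $(n-1,1)$ when $n$ is odd. This contradiction shows that $C=Z(G)$.
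\end{proof}

\section{Solvable groups}

It remains to show that a solvable group cannot have all of the small degrees. The least nonlinear degree of a solvable group was studied by Robinson \cite{Robinson}, whose theorem is used at this point in \cite{BTZ}. We only need the following special case, which has a short direct proof.

\begin{lem}\label{least}
Let $G$ be solvable, and let $d>1$ be the only element of $\cd(G)$ in the interval $(1,720d]$. Then $G$ has a quotient with degree set contained in $[1,d]$ which has $d$ as a degree.
\end{lem}

\begin{proof}
Let $\chi\in\Irr(G)$ have degree $d$, and write $\chi=\varphi^G$ with $\varphi$ a primitive character of a subgroup $H$. Put $m=|G:H|$ and $e=\varphi(1)$. The nonprincipal constituents of $(1_H)^G$ have degree less than $d$, so they are linear. Thus $G'\leq H$, and $H$ is normal. If $e=1$, then $H/\ker\chi$ is an abelian normal subgroup of index $d$ in $G/\ker\chi$, and this quotient is as required. So suppose that $e>1$.

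If $t\in\cd(H)$ and $1<t\leq720e$, then $G$ has a degree $tm'\leq720d$ with $m'\mid m$. Hence $tm'=em$. This shows that
\begin{equation}\label{divides}
e\mid t\qquad\text{for all }t\in\cd(H)\text{ with }1<t\leq720e.
\end{equation}

Let $L=H/\ker\varphi$, and let $E/Z(L)$ be a chief factor of $L$. All abelian normal subgroups of $L$ are central. So commutation makes $W=E/Z(L)$ a nondegenerate symplectic space, of order $r^{2a}$ for a prime $r$, and $r^a\mid e$. Moreover $C_L(W)=EC_L(E)$. Thus $X=L/C_L(E)$ has $W$ as a normal subgroup, and $Y=X/W$ is a nontrivial irreducible subgroup of $\mathrm{Sp}_{2a}(r)$.

If $Y$ is abelian, it is cyclic of order dividing $r^a+1$ and acts fixed point freely on $W$. Then $|Y|\in\cd(X)$, against \eqref{divides}.

If $Y$ is nonabelian, an absolutely irreducible constituent of $W$ has dimension $t$ with $1<t\leq2a$. By the Fong--Swan theorem $t\in\cd(Y)$. So $r^a\leq2a$ by \eqref{divides}, that is, $r=2$ and $a\leq2$. Now every degree of $X$ divides $|Y|\leq|\mathrm{Sp}_4(2)|=720$, so all nonlinear degrees of $X$ are even by \eqref{divides}. By Thompson's theorem \cite[Corollary 12.2]{Isaacs}, $X$ has a normal $2$-complement. It centralizes $W$, so it is trivial. Then $Y$ is a nontrivial $2$-group acting faithfully and irreducibly in characteristic $2$, which is impossible.
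\end{proof}

\begin{prop}\label{solvable}
If $\{d_1,\dots,d_6\}\subseteq\cd(G)\subseteq\D$, then $G$ is not solvable.
\end{prop}

\begin{proof}
Suppose that $G$ is solvable. By Lemmas \ref{degrees}(a) and \ref{least}, there is a minimal nonabelian quotient $G/K$ with $\cd(G/K)=\{1,d_1\}$. By \cite[Lemma 12.3]{Isaacs}, it is a $p$-group or a Frobenius group.

If it is a $p$-group, then $n-1$ is a power of $p$ and $p\nmid d_2$. A character of degree $d_2$ is then irreducible on $K$, and Gallagher's theorem gives $d_1d_2\in\D$, which is false.

So $G/K$ is a Frobenius group. Its complement has order $d_1$, and its kernel $M/K$ is a chief factor of order $p^a\equiv1\pmod{n-1}$. By \cite[Theorem 12.4]{Isaacs}, each $\psi\in\Irr(M)$ satisfies $d_1\psi(1)\in\cd(G)$ or $p^a\mid\psi(1)^2$. Hence for every $D\in\cd(G)$,
\begin{equation}\label{dichotomy}
p^a\mid D^2,\qquad\text{or}\qquad d_1D/t\in\D\ \text{ for some }t\mid\gcd(d_1,D).
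\end{equation}

For $D=d_2$ we have $t\mid2$, and $d_1D/t$ is asymptotic to $n^3/2$ or $n^3/4$. For $D=d_6$ we have $t\mid3$, and $d_1D/t$ is asymptotic to $n^4/3$ or $n^4/9$. None of these lies in $\D$, by Lemma \ref{degrees}(a). So $p^a$ divides both $d_2^2$ and $d_6^2$. Since $n-3$ is coprime to $(n-2)(n-4)$, we get $p\mid n$. Using $d_6$ for odd $p$ and $d_2$ for $p=2$, we find that $p^a\mid n^2$, and that $p^a\mid n^2/4$ if $p=2$.

The integer $n^2/p^a$ is at most $n$ and is congruent to $1$ modulo $n-1$. So it equals $1$ or $n$. Thus $n$ is a power of $p$, and $n=2^a$ if $p=2$.

\medskip\noindent\textbf{Case one: $p$ is odd.}
We apply \eqref{dichotomy} to $d_3=d_2+1$, which is prime to $p$. Here $t\mid(n-1)/2$, so $2d_3\leq d_1d_3/t\leq n^3/2$. Hence $d_1d_3/t$ is one of $d_4,d_5,d_6$, and $t$ is one of
\[\frac{3(n-1)(n-2)}{n(n-5)},\qquad\frac{3(n-1)}{n-3},\qquad\frac{3(n-1)^2}{2n(n-4)}.\]
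None of these is an integer for large $n$.

\medskip\noindent\textbf{Case two: $n=2^a$.}
A character of degree $d_2$ is irreducible on $M$, since $\gcd(d_1,d_2)=1$. It is reducible on $K$, since $d_1d_2\notin\D$. By \cite[Theorem 6.18]{Isaacs}, either $2^a\mid d_2$ or $a$ is even. The first is false, so $n\equiv1\pmod3$.

It follows that $d_5$ is odd and not divisible by $d_1$. In \eqref{dichotomy} for $D=d_5$, the number $t$ is therefore a proper divisor of the odd number $d_1$. So $d_6<3d_5\leq d_1d_5/t\leq n^4/6$. By Lemma \ref{degrees}(a), $t$ differs by $o(1)$ from $4$, $2$ or $4/3$. This is impossible for an odd integer.
\end{proof}

We can now assemble the results.

\begin{proof}[Proof of Theorem \ref{main}]
Propositions \ref{residual} and \ref{centre} show that (i) implies (ii).

Assume (ii). The subgroup $G_0=G'Z(G)$ has index at most $2$, and its irreducible characters are extensions of those of $G'$. If $G=G_0$, then $\cd(G)=\cd(G')$. Otherwise, the characters of $G$ over $\chi\in\Irr(G')$ have degree $\chi(1)$ if $\chi$ is fixed by the outer automorphism of $G'$, and degree $2\chi(1)$ if not. The same rule describes the degrees of $S_n$ or $\hS$, according as $G'$ is $A_n$ or $\hA$. This proves (iii), together with the stated correspondence.

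Lemma \ref{degrees}(a) shows that (iii) implies (iv), and Proposition \ref{solvable} shows that (iv) implies (i).

It remains to distinguish the four sets. We have $\cd(A_n)\neq\cd(S_n)$ by \cite{Debaene}. By Lemma \ref{degrees}(d), a spin degree with label $(n)$ is not ordinary. So $\cd(\hA)$ and $\cd(\hS)$ are contained in neither $\cd(A_n)$ nor $\cd(S_n)$. Finally, $\hA$ has the degree $2^{(n-3)/2}$ if $n$ is odd, and the degree $2^{(n-4)/2}(n-2)$ if $n$ is even. By Lemma \ref{degrees}(d) and \eqref{spin}, this is not a degree of $\hS$.
\end{proof}

Corollary \ref{covers} follows at once. For Corollary \ref{minimal}, recall that neither of $\cd(A_n)$ and $\cd(S_n)$ contains the other \cite{Debaene}, and that neither contains $\cd(\hA)$ or $\cd(\hS)$. So in both cases the inclusion is an equality, and Theorem \ref{main} gives the structure of $G$.

\end{document}
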